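# A short Baire category proof of the Doležal–Kubiš dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doležal and Kubiš proved that, given countably many $F_\sigma$ relations on a completely metrizable space of weight $\kappa$, either the Cantor–Bendixson ranks of the independent sets are bounded below $\kappa^+$, or there is a perfect independent set. We prove this by one application of the Baire category theorem to a closed set of continuous maps. We then show that the theorem holds for fewer than $\mathfrak d$ relations, and that this bound is sharp.

## 1. Introduction

A *relation* on $X$ is a set $R\subseteq X^n$ for some $n\ge1$. Given a family $\mathcal R$ of relations, a set $A\subseteq X$ is *independent* if no tuple of pairwise distinct points of $A$ belongs to a member of $\mathcal R$.

The Cantor–Bendixson derivatives of $A$ are defined as usual: $A^{(0)}=A$, the set $A^{(\alpha+1)}$ consists of the non-isolated points of $A^{(\alpha)}$, and intersections are taken at limit ordinals. The *rank* of $A$ is the least $\alpha$ with $A^{(\alpha)}=\emptyset$, or $\infty$ if there is none. A set is *perfect* if it is nonempty, completely metrizable and has no isolated points.

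**Theorem 1** (Doležal–Kubiš [2, Theorem 1.1]). *Let $X$ be a completely metrizable space of weight $\kappa\ge\aleph_0$, and let $\mathcal R$ be a countable family of $F_\sigma$ relations on $X$. Then exactly one of the following holds.*

- **(S)** *There is $\gamma<\kappa^+$ such that $A^{(\gamma)}=\emptyset$ for every independent set $A$.*
- **(P)** *There is a perfect independent set.*

Replacing $\gamma$ by $\gamma+1$ turns (S) into a strict bound on the ranks. Taking complements gives the equivalent statement about cliques of $G_\delta$ relations.

### Previous results

Mycielski [9] proved that countably many meager relations on a perfect space admit a perfect independent set. Kuratowski [7] obtained a version of this by Baire category in the hyperspace of compact sets. Kubiš [6] proved Theorem 1 for a single symmetric relation on a Polish space. The general case is proved in [2] by a recursive construction of a Cantor tree of open sets. That is the only proof of the full theorem known to me.

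If there is a nonempty independent set without isolated points, then (P) follows by applying Mycielski's theorem to its closure; compare [1] and [8, Section 2]. This shortcut does not prove Theorem 1. The failure of (S) supplies a different independent set for each $\gamma$. Each of these may be scattered, and their union need not be independent. Indeed, [8] quotes [2] for the statement about ranks.

### What is new

The main contribution is the short proof of Theorem 1 in Section 2. It collects all the independent sets into one decreasing chain of closed subsets of $C(2^\omega,X)$. Two consecutive terms of this chain must agree. If they are empty, then (S) holds. Otherwise their generic member is an embedding with independent range. Beyond elementary facts about metric spaces, only the Baire category theorem is used.

Section 3, which is not needed for Theorem 1, determines how many relations can be allowed. Let $\mathfrak d$ be the dominating number. To my knowledge, the following result is also new.

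**Theorem 2.** *Theorem 1 holds for every family of fewer than $\mathfrak d$ many $F_\sigma$ relations. It fails for some family of $\mathfrak d$ compact unary relations on $\mathbb R$.*

## 2. Proof of Theorem 1

A perfect set equals all its derivatives, so (S) and (P) cannot both hold.

Split each relation into countably many closed ones, and add the equality relation to $\mathcal R$. This does not change the independent sets.

Fix a complete compatible metric $d$ on $X$. Let $M$ be the complete metric space of continuous maps $2^\omega\to X$, with the supremum metric. A *$k$-cylinder* is a subset of $2^\omega$ obtained by fixing the first $k$ coordinates. A *step map* is a map that, for some $k$, is constant on each $k$-cylinder. By uniform continuity, the step maps with values in a fixed dense subset of $X$ of size at most $\kappa$ are dense in $M$. So $M$ has a base of size at most $\kappa$.

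**Step 1: a closed set of maps.** For $\alpha<\kappa^+$, put

$$
D_\alpha=\{\text{step maps with range in }A^{(\alpha)}\text{ for some independent }A\},
\qquad H_\alpha=\overline{D_\alpha}\subseteq M.
$$

The closed sets $H_\alpha$ decrease, so there is $\gamma<\kappa^+$ with

$$
H:=H_\gamma=H_{\gamma+1}.
$$

Otherwise, choosing for each $\alpha$ a basic open set that meets $H_\alpha$ and misses $H_{\alpha+1}$ would give $\kappa^+$ distinct basic open sets.

If $H=\emptyset$, then (S) holds, since constant maps are step maps. Assume from now on that $H\ne\emptyset$.

**Step 2: dense open sets.** For an $n$-ary $R\in\mathcal R$ and pairwise disjoint cylinders $U_1,\dots,U_n$, put

$$
G(R;U_1,\dots,U_n)=\{f\in H:\ (f[U_1]\times\dots\times f[U_n])\cap R=\emptyset\}.
$$

This set is open in $H$, because the product is compact and $R$ is closed.

To see that it is dense in $H=\overline{D_{\gamma+1}}$, take $\varepsilon>0$, an independent set $A$, and a step map $g$ with range in $A^{(\gamma+1)}$. Choose $k$ so large that $g$ is constant on each $k$-cylinder and each $U_i$ is a union of $k$-cylinders. Every neighbourhood of a value of $g$ contains infinitely many points of $A^{(\gamma)}$. So we can move the values of $g$ on the $k$-cylinders, each by less than $\varepsilon$, to $2^k$ distinct points of $A^{(\gamma)}$.

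The resulting step map $h$ lies in $D_\gamma\subseteq H$. Every tuple in $h[U_1]\times\dots\times h[U_n]$ consists of pairwise distinct points of $A$, and so lies outside $R$. Thus $h\in G(R;U_1,\dots,U_n)$.

**Step 3: Baire's theorem.** Since $H$ is nonempty and complete, some $f\in H$ belongs to all of these countably many dense open sets. Distinct points $t_1,\dots,t_n\in2^\omega$ lie in pairwise disjoint cylinders, so

$$
(f(t_1),\dots,f(t_n))\notin R\qquad\text{for every $n$-ary }R\in\mathcal R.
$$

Hence $f[2^\omega]$ is independent. Taking $R$ to be equality shows that $f$ is injective. So $f[2^\omega]$ is homeomorphic to the Cantor set, and (P) holds. ∎

### Comparison and credit

The proof in [2] maintains three inductive conditions on a tree of open sets. These control the diameters, a doubly indexed family of witnessing independent sets, and a growing finite list of relations. At every level, an auxiliary claim supplies neighbourhoods that work for all relevant tuples at once. This is done for every ordinal below $\kappa^+$, and the choices are then made to agree by passing to a cofinal subset of $\kappa^+$.

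Here one ordinal is fixed at the outset, and each requirement concerns one relation and one tuple of cylinders. The tree, its inductive conditions, the auxiliary claim and the repeated passage to cofinal sets are no longer needed.

The observation that a point of $A^{(\gamma+1)}$ can be split into nearby points of $A^{(\gamma)}$ is also the basic step in [2]. The Baire category approach to perfect independent sets is Kuratowski's [7]. Obtaining embeddings as generic maps is classical in dimension theory [5, Chapter V]. Stopping where two consecutive stages agree goes back to the Cantor–Bendixson argument, and is used in proofs of graph dichotomies such as [3, Theorem 1.1]. The new ingredient is the chain $(H_\alpha)$, which lets these ideas apply to all independent sets simultaneously.

## 3. Proof of Theorem 2

For $x,b\in\omega^\omega$, write $x\le b$ if $x(n)\le b(n)$ for all $n$. The cardinal $\mathfrak d$ is the least size of a family $\mathcal B\subseteq\omega^\omega$ such that every $x\in\omega^\omega$ satisfies $x\le b$ for some $b\in\mathcal B$. Eventual domination gives the same cardinal. We have $\aleph_1\le\mathfrak d\le2^{\aleph_0}$, and $\mathfrak d>\aleph_1$ is consistent with ZFC.

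We replace Baire's theorem by the following lemma. Its proof is a variant of Hurewicz's classical scheme [4, 10], and I claim no novelty for it.

**Lemma 3.** *Let $(H,\rho)$ be a nonempty complete metric space, let $D\subseteq H$ be dense, and let $G_0,G_1,\dots$ be dense open sets. Let $\mathcal O$ be a family of fewer than $\mathfrak d$ open sets, each containing $D$. Then some point belongs to every $G_n$ and every $O\in\mathcal O$.*

*Proof.* We choose nonempty open sets $V_s$ and points $q_s\in V_s\cap D$ for $s\in\omega^{<\omega}$. Start with $V_\emptyset=H$. Given $V_s$, where $s$ has length $n$, pick $q_s\in V_s\cap D$. For each $j\in\omega$, choose a nonempty open set $V_{s^\frown j}$ with

$$
\overline{V_{s^\frown j}}\subseteq V_s\cap G_n\cap B(q_s,2^{-n-j}).
$$

For each $x\in\omega^\omega$, completeness gives a point $p_x\in\bigcap_n\overline{V_{x|n}}$. For every $n$, it satisfies

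$$
p_x\in G_n\qquad\text{and}\qquad \rho(p_x,q_{x|n})<2^{-x(n)}.
$$

Fix $O\in\mathcal O$. Since $D\subseteq O$, for each $s$ there is $m(s)\in\omega$ with $B(q_s,2^{-m(s)})\subseteq O$. Define $b_O\in\omega^\omega$ recursively by

$$
b_O(n)=\max\{m(s):\ s\in\omega^n,\ s(i)\le b_O(i)\text{ for all }i<n\}.
$$

The maximum is over a nonempty finite set. If $p_x\notin O$, then $x(n)<m(x|n)$ for all $n$, and induction gives $x\le b_O$.

Since $|\mathcal O|<\mathfrak d$, there is $x$ with $x\not\le b_O$ for every $O\in\mathcal O$. The point $p_x$ is as required. ∎

**Fewer than $\mathfrak d$ relations.** The reduction to closed relations including equality preserves $|\mathcal R|<\mathfrak d$, because $\mathfrak d$ is uncountable. Section 2 uses the countability of $\mathcal R$ only in Step 3. It therefore suffices to prove (P) when the set $H=\overline{D_\gamma}$ of Step 1 is nonempty.

Let $G_0,G_1,\dots$ enumerate the dense open sets of Step 2 associated with the equality relation. Every map in their intersection is injective.

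For an $n$-ary $R\in\mathcal R$ and an integer $m\ge1$, put

$$
R_m=\{(x_1,\dots,x_n)\in R:\ d(x_i,x_j)\ge1/m\text{ whenever }i\ne j\},
$$

$$
O(R,m)=\{f\in H:\ (f[2^\omega])^n\cap R_m=\emptyset\}.
$$

Each $R_m$ is closed, so each $O(R,m)$ is open in $H$ by compactness. A map in $H$ belongs to all the sets $O(R,m)$ exactly when its range is independent. In particular, each of these sets contains $D_\gamma$.

There are fewer than $\mathfrak d$ such sets. Lemma 3, with $D=D_\gamma$, gives an injective $f\in H$ with independent range. This proves (P).

**Sharpness.** By the definition of $\mathfrak d$, the space $\omega^\omega$ is a union of $\mathfrak d$ compact sets of the form $\{x:x\le b\}$. Since $\mathbb R\setminus\mathbb Q$ is homeomorphic to $\omega^\omega$, it too is a union of $\mathfrak d$ compact sets. Regard these as unary relations on $\mathbb R$. The independent sets are then exactly the subsets of $\mathbb Q$. Statement (S) fails because $\mathbb Q^{(\alpha)}=\mathbb Q$ for every $\alpha$. Statement (P) fails because perfect sets are uncountable. ∎
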